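\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vn}{\mathbf n}
\allowdisplaybreaks

\title{Exact regularization of the optimal cost\\ in the one-dimensional random assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal assignment between two independent samples of $N$ points drawn from an arbitrary law on the line, with weight $|x-y|^p$, $p>1$. We show that the quantiles of a typical matched pair are distributed as the heights of a random point on a sphere and of its nearest neighbour among $N$ others. As a consequence, the average optimal cost is the $N$th moment of a positive measure that does not depend on $N$. This formula shows that the usual asymptotic expression for the cost is an upper bound at every $N$, with the best constant. When that expression diverges, it gives a necessary and sufficient condition for each anomalous scaling law. We compute the leading coefficients for regularly varying singularities and all real $p>1$, and we determine the cut-off constants that Caracciolo, D'Achille and Sicuro had to fit. For $p=2$ we prove a converse: on the half-line, the cost is regularly varying with index $-\beta\in(-1/2,0)$ if and only if the tail of the law is regularly varying with index $-2/(1-\beta)$. Supports with any number of gaps are also treated.
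\end{abstract}

\section{Introduction}

In the random Euclidean assignment problem (REAP), $2N$ points $x_1,\dots,x_N,y_1,\dots,y_N$ are drawn independently from one probability law on $\mathbb R^d$, and the first $N$ are paired with the last $N$ at the least possible cost. The main quantity of interest is the average optimal cost (AOC)
\begin{equation}
\varepsilon_N\coloneqq\E\min_{\pi}\frac1N\sum_{i=1}^N|x_i-y_{\pi(i)}|^p,
\end{equation}
where $\pi$ runs over the permutations of $N$ elements. The mean-field version of the problem was solved by M\'ezard and Parisi \cite{MP}. For uniform points in $d=2$, the scaling was found in Ref.~\cite{AKT}. Its coefficient was predicted for $p=2$ in Ref.~\cite{CLPS}, proved in Ref.~\cite{AST}, and recently determined on the torus for all $p\ge1$ in Ref.~\cite{AGGT}.

On the line, with $p>1$, the optimal assignment preserves the order of the points \cite{McCann,BL}. For the uniform law this leads to a description by a Brownian bridge \cite{BCS,CS} and, through Selberg integrals, to the AOC at every $N$ \cite{Selberg}. For a probability density function (PDF) $\varrho$ on an interval, with cumulative $\Phi$, the same picture gives \cite{CDS}
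\begin{equation}\label{bulk}
\varepsilon_N\sim\frac{C_p\mathcal J_p}{N^{p/2}},\qquad
C_p\coloneqq\frac{2^p}{\sqrt\pi}\Gamma\Big(\frac{p+1}2\Big),\qquad
\mathcal J_p\coloneqq\int\frac{[\Phi(1-\Phi)]^{p/2}}{\varrho^{p-1}}\,\dd x .
\end{equation}
Bobkov and Ledoux \cite{BL} proved that $\mathcal J_p<\infty$ characterizes the rate $N^{-p/2}$. For the transport from one sample to its law they obtained the upper bound $(5p)^p\mathcal J_p(N+2)^{-p/2}$, and $2\mathcal J_2/(N+1)$ when $p=2$. They also gave two-sided estimates for log-concave laws.

The scaling is called \emph{anomalous} when $\mathcal J_p=\infty$. Caracciolo, D'Achille and Sicuro \cite{CDS} proposed to cut off the integral, in the variable $s=\Phi(x)$, at distance $c/N$ from a singular endpoint and $c/\sqrt N$ from an interior singularity. This heuristic recipe predicts the exponents, but the leading coefficients generally depend on $c$, which they fitted to simulations. The Gaussian coefficient for $p=2$ was then proved by Berthet and Fort \cite{BF}. Anomalous coefficients are also studied in the thesis of D'Achille \cite{DA}, which reports work with Sportiello, and in that of Liu \cite{Liu}. To our knowledge these theses concern particular families of PDFs, mostly at even integer $p$. We have not been able to compare them with our formulas one by one, so we claim no priority for the special values in Section~\ref{sec:app}. Limit laws for the random cost, under regularity assumptions on the tails, go back to Refs.~\cite{CH,BGU}.

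In the present paper we replace the cut-off by an identity. For every law with a finite $p$th moment and every $N$, we prove that
\begin{equation}\label{intro}
\varepsilon_N=\int_0^1(1-t)^N\,\dd D(t),
\end{equation}
where $D$ is an explicit nondecreasing function, independent of $N$. No density is needed. We deduce that $\varepsilon_N$ is completely monotone in $N$, that $\sup_NN^{p/2}\varepsilon_N=C_p\mathcal J_p$, and that $\varepsilon_N$ obeys a given scaling law if and only if $D$ obeys the corresponding one at $t=0$. This gives the anomalous coefficients for all real $p>1$ under regular variation alone. For $p=2$ it also allows us to go backwards, and to recover the tail of the law from the AOC.

Some ingredients of Eq.~\eqref{intro} are known in other fields. The law of a matched pair of uniform points is Baker's copula \cite{Baker}. Its density is the Bernstein--Durrmeyer kernel, whose relation with de la Vall\'ee Poussin means is due to Berens and Xu \cite{BX}. The laws into which we decompose it are the elliptical copulas of Perlman and Wellner \cite{PW}. We are not aware of an earlier use of these facts in the REAP.

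Section~\ref{sec:exact} contains the exact formula and the sharp bound. Section~\ref{sec:reg} deals with the anomalous scaling and revisits the examples of Ref.~\cite{CDS}. The converse is proved in Section~\ref{sec:converse}, and disconnected supports are considered in Section~\ref{sec:gaps}. We conclude in Section~\ref{sec:concl}.

\section{The assignment problem on the line and on the sphere}\label{sec:exact}

Fix $p>1$ and a law on $\mathbb R$, with cumulative $\Phi$ and quantile function $Q(s)\coloneqq\inf\{x:\Phi(x)\ge s\}$. We always assume $\int_0^1|Q|^p<\infty$. Otherwise one of the two extreme pairs has infinite mean cost, and $\varepsilon_N=\infty$ for all $N$. The letter $K$ denotes positive constants that may change from line to line.

The ordered points are the images under $Q$ of uniform order statistics, and it is optimal to match points of equal rank. The $(k+1)$th uniform order statistic has density $N\binom{N-1}{k}u^k(1-u)^{N-1-k}$. Therefore
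\begin{subequations}\label{kernel}
\begin{align}
\varepsilon_N&=\int_0^1\!\!\int_0^1|Q(v)-Q(u)|^p\,\mathcal K_N(u,v)\,\dd u\,\dd v,\\
\mathcal K_N(u,v)&\coloneqq N\sum_{k=0}^{N-1}\binom{N-1}{k}^2(uv)^k[(1-u)(1-v)]^{N-1-k}.
\end{align}
\end{subequations}

\subsection{An exact formula}

For two points $\va,\vb$ of the unit sphere in $\mathbb R^3$, at angle $\theta$, let
\[
\tau(\va,\vb)\coloneqq\frac{1-\va\cdot\vb}2=\sin^2\frac\theta2 .
\]
This is the normalized area of the cap with centre $\va$ and with $\vb$ on its boundary. It is thus uniform on $[0,1]$ when $\vb$ is uniform on the sphere.

Fix a pole $\vn$ and $t\in[0,1]$. Draw $\va$ uniformly on the sphere, and then $\vb$ uniformly on the circle $\tau(\va,\vb)=t$. By the spherical law of cosines, the heights $u\coloneqq\tau(\vn,\va)$ and $v_t\coloneqq\tau(\vn,\vb)$ satisfy
\begin{equation}\label{vt}
v_t=\Big|\sqrt{u(1-t)}+\sqrt{t(1-u)}\,\e^{i\phi}\Big|^2
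=u+t(1-2u)+2\sqrt{t(1-t)u(1-u)}\cos\phi,
\end{equation}
where $u\in[0,1]$ and $\phi\in[0,2\pi]$ are independent and uniform. The pair $(\va,\vb)$ is a uniformly rotated copy of a fixed pair, so we may equally fix $\va,\vb$ and draw $\vn$ uniformly. Hence $(u,v_t)$ is exchangeable and $v_t$ is uniform. From $v_t-u=\vn\cdot(\va-\vb)/2$ and from Eq.~\eqref{vt} we also have
\begin{equation}\label{step}
|v_t-u|\le\sqrt t\quad\text{always},\qquad |v_t-u|\le3\sqrt{tu}\le u/2\quad\text{if }u\ge36t.
\end{equation}
We define the \emph{cost profile} of the law as
\begin{equation}\label{D}
D(t)\coloneqq\E|Q(v_t)-Q(u)|^p=\int_0^1\dd u\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,|Q(v_t)-Q(u)|^p .
\end{equation}
Replacing $Q$ by a continuous function $\tilde Q$ on $[0,1]$ changes $D^{1/p}$ by at most $2\|Q-\tilde Q\|_p$, uniformly in $t$. It follows that $D$ is continuous, and clearly $D(0)=0$.

Now give $(\va,\vb)$ the density $N[1-\tau(\va,\vb)]^{N-1}$ with respect to two independent uniform points. This is the law of a uniform point and of its nearest neighbour among $N$ further ones. The variable $\tau(\va,\vb)$ has density $N(1-t)^{N-1}$, and given $\tau(\va,\vb)=t$ the heights are distributed as $(u,v_t)$. On the other hand, if the heights are $u,v$ and the longitudes differ by $\chi$, then
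\[
1-\tau(\va,\vb)=\Big|\sqrt{uv}\,\e^{i\chi}+\sqrt{(1-u)(1-v)}\Big|^2 .
\]
By the binomial theorem and Parseval's identity, the joint density of the heights is
\[
N\int_0^{2\pi}\frac{\dd\chi}{2\pi}\,\Big|\Big(\sqrt{uv}\,\e^{i\chi}+\sqrt{(1-u)(1-v)}\Big)^{N-1}\Big|^2=\mathcal K_N(u,v).
\]
Comparison with Eqs.~\eqref{kernel} gives
\begin{equation}\label{exact}
\varepsilon_N=N\int_0^1(1-t)^{N-1}D(t)\,\dd t .
\end{equation}

We next show that $D$ is nondecreasing. As in \`Ebralidze's formula for the transport cost (see Ref.~\cite{BL}), we write $(b-a)^p=p(p-1)\iint_{a\le x<y<b}(y-x)^{p-2}\dd x\,\dd y$. By exchangeability,
\begin{equation}\label{layer}
D(t)=2p(p-1)\iint_{x<y}(y-x)^{p-2}\,G_t\big(\Phi(x),\Phi(y)\big)\,\dd x\,\dd y,
\end{equation}
where $G_t(s,s')\coloneqq\Pr[u\le s,\ v_t>s']$. Taking $\vn$ as the random point, $G_t(s,s')$ is the area of $A\setminus B$, where $A$ and $B$ are the caps of areas $s$ and $s'$ centred at $\va$ and $\vb$.

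Move $\vb$ away from $\va$ along a meridian through $\va$, to a point $\vb'$ with cap $B'$. The reflection that exchanges $\vb$ and $\vb'$ maps $B'\setminus B$ onto $B\setminus B'$. The points of $B'\setminus B$ lie on the side of $\vb'$, while $\va$ lies on the side of $\vb$, so the reflection brings them closer to $\va$. It therefore maps $A\cap(B'\setminus B)$ into $A\cap(B\setminus B')$, and the area of $A\cap B'$ is at most that of $A\cap B$. Thus $G_t$, and with it $D$, is nondecreasing in $t$. Integrating Eq.~\eqref{exact} by parts, we reach our first conclusion.

\begin{result}\label{r1}
For every law with a finite $p$th moment and every $N\ge1$, $\varepsilon_N=\int_0^1(1-t)^N\dd D(t)$, and $\dd D$ is a finite positive measure. In particular the AOC is completely monotone,
\[
\sum_{i=0}^k(-1)^i\binom ki\varepsilon_{N+i}=\int_0^1t^k(1-t)^N\dd D(t)\ge0\qquad\text{for all }k\ge0,
\]
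and $\varepsilon_{N+1}^2\le\varepsilon_N\varepsilon_{N+2}$.
\end{result}

\subsection{The regular scaling as a sharp bound}

When $Q$ is locally absolutely continuous on $(0,1)$ we set
\[
q\coloneqq Q',\qquad j(s)\coloneqq[s(1-s)]^{p/2}q(s)^p,\qquad \mathcal J_p\coloneqq\int_0^1j(s)\,\dd s .
\]
This agrees with Eq.~\eqref{bulk}, since $q=1/(\varrho\circ Q)$ there. For all other laws we set $\mathcal J_p\coloneqq\infty$. We also write $m_r\coloneqq\E|2\cos\phi|^r=C_r/\Gamma(1+r/2)$.

Let $\va$ move at unit speed along a great circle, from a uniform starting point and in a uniform direction, and let $U(\theta)$ be its height at time $\theta$. The process $U$ is stationary. The pair $(U(0),U(\theta))$ has the law of $(u,v_t)$ with $t=\sin^2(\theta/2)$, and Eq.~\eqref{vt} gives $U'(0)=\sqrt{u(1-u)}\cos\phi$. Almost surely $U$ is smooth, piecewise monotone, and bounded away from $0$ and $1$. So, if $H$ is monotone and locally absolutely continuous, $H\circ U$ is absolutely continuous. H\"older's inequality and stationarity then give, for $r\ge1$,
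\begin{equation}\label{holder}
\E|H(v_t)-H(u)|^r\le\theta^{r-1}\!\int_0^\theta\E|(H\circ U)'|^r
=m_r\Big(\frac\theta2\Big)^r\int_0^1[s(1-s)]^{r/2}|H'(s)|^r\dd s .
\end{equation}
Under the weight in Eq.~\eqref{exact}, $\Pr[\theta/2>x]=\cos^{2N}x\le\e^{-Nx^2}$ for $0\le x\le\pi/2$. Hence $\E(\theta/2)^p\le\Gamma(1+p/2)N^{-p/2}$. Taking $H=Q$ and $r=p$, we obtain $\varepsilon_N\le C_p\mathcal J_pN^{-p/2}$.

For the opposite inequality, note that at every point $u$ where $Q$ is differentiable
\begin{equation}\label{pointwise}
t^{-p/2}|Q(v_t)-Q(u)|^p\longrightarrow|2\cos\phi|^p\,j(u)\qquad(t\to0).
\end{equation}
If $Q$ is locally absolutely continuous, Fatou's lemma and Eq.~\eqref{holder} imply
\begin{equation}\label{Dlimit}
\lim_{t\to0}t^{-p/2}D(t)=m_p\mathcal J_p\in[0,\infty].
\end{equation}
The same holds for the other laws, by the usual difference-quotient argument (compare Ref.~\cite{BBM}). Indeed, suppose that $t^{-p/2}D(t)$ is bounded along a sequence $t\to0$, and let $E\subset(0,1)$ be a compact interval. There is $k>0$ such that $v_t\ge u+k\sqrt t$ for $u\in E$, $\cos\phi\ge1/2$ and small $t$. Since $Q$ is monotone, the quotients $[Q(u+k\sqrt t)-Q(u)]/(k\sqrt t)$ are bounded in $L^p(E)$. As $p>1$, the distributional derivative of $Q$ is in $L^p(E)$, so $Q$ is locally absolutely continuous.

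Finally, put $t=x/N$ in Eq.~\eqref{exact}. Eq.~\eqref{Dlimit} and Fatou's lemma give $\liminf_NN^{p/2}\varepsilon_N\ge C_p\mathcal J_p$. We have proved the following.

\begin{result}\label{r2}
For every law with a finite $p$th moment,
\[
\sup_{N\ge1}N^{p/2}\varepsilon_N=\lim_{N\to\infty}N^{p/2}\varepsilon_N=C_p\mathcal J_p\in[0,\infty].
\]
\end{result}

The constant $C_p$ is therefore optimal for each single law. By convexity, the mean cost from one sample to its law is at most $\varepsilon_N$, so it obeys the same bound. Here $C_p^{1/p}\sim\sqrt{2p/\e}$ for large $p$, to be compared with $5p$ in Ref.~\cite{BL}.

Two by-products will be useful. The first is a \emph{localization} property. Let $E\subset[0,1]$ be a closed interval, and suppose that $Q$ is locally absolutely continuous, with $j$ integrable, in a neighbourhood of $E$. Then Eq.~\eqref{pointwise} holds in $L^1(E\times[0,2\pi])$. To see this, use Eq.~\eqref{step} to replace $Q$ by a function that is constant on each side of that neighbourhood, and apply Eq.~\eqref{Dlimit} and Scheff\'e's lemma.

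The second follows from Eq.~\eqref{holder} with $r=1$, where $m_1\theta/2\le2\sqrt t$. Letting $H$ tend to a step function, and then superposing steps, we get
\begin{equation}\label{L1}
G_t(s,s)\le\sqrt{t\,s(1-s)},\qquad \E|H(v_t)-H(u)|\le2\sqrt t\int_0^1\sqrt s\,|\dd H(s)|
\end{equation}
for every monotone $H$.

\section{Regularization without a cut-off}\label{sec:reg}

A positive measurable function $\omega$ is \emph{regularly varying} at $0$ with index $a$ if $\omega(xy)/\omega(y)\to x^a$ as $y\to0$, for all $x>0$. The definition at infinity is analogous, and $a=0$ is called slow variation. We use the following facts \cite[Sections 1.5 and 1.7]{BGT}.
\begin{itemize}
\item The convergence is locally uniform in $x$. For each $\eta>0$, Potter's bound $\omega(xy)/\omega(y)\le2\max(x^{a-\eta},x^{a+\eta})$ holds when $y$ and $xy$ are small.
\item (Karamata's theorem.) If $a>-1$, then $\int_0^y\omega\sim y\omega(y)/(a+1)$. If $a<-1$, then $\int_y^{y_0}\omega\sim y\omega(y)/|a+1|$. If $a=-1$, the last integral is slowly varying and $y\omega(y)$ is negligible with respect to it.
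\item (Tauberian theorem.) Let $V$ be nondecreasing with $V(0)=0$, let $\beta\ge0$, and let $\ell$ be slowly varying at infinity. Then $\int_0^\infty\e^{-\lambda x}\dd V(x)\sim\lambda^{-\beta}\ell(\lambda)$ as $\lambda\to\infty$ if and only if $V(x)\sim x^\beta\ell(1/x)/\Gamma(1+\beta)$ as $x\to0$.
\end{itemize}
By Result~\ref{r1}, $\varepsilon_N$ is such a transform, evaluated at $\lambda=N$, of the nondecreasing function $V(x)=D(1-\e^{-x})$. The transform is monotone in $\lambda$, so its behaviour along the integers suffices. This gives a criterion that requires no regularity of the law.

\begin{result}\label{r3}
For every law with a finite $p$th moment, every $\beta\ge0$ and every slowly varying $\ell$,
\[
\varepsilon_N\sim N^{-\beta}\ell(N)\quad(N\to\infty)\qquad\Longleftrightarrow\qquad D(t)\sim\frac{t^\beta\ell(1/t)}{\Gamma(1+\beta)}\quad(t\to0).
\]
\end{result}

We now evaluate $D$. In the rest of this Section $Q$ is locally absolutely continuous, and $j$ is integrable near every point of $[0,1]$ except those of a finite nonempty set $S$. We split the integral over $u$ in Eq.~\eqref{D}, and call $D_*(t)$ the contribution of $|u-s_*|\le y_0$, for $s_*\in S$ and a small fixed $y_0$. By localization, the remainder is $O(t^{p/2})$.

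\subsection{Singularity at an endpoint}\label{sec:edge}

Let $s_*\in\{0,1\}$, and let $\omega(y)$ be the value of $q$ at distance $y$ from $s_*$. We assume that
\begin{equation}\label{hypE}
\omega\text{ is regularly varying with index }-1-\gamma,\qquad\gamma<1/p.
\end{equation}
The finiteness of the $p$th moment already forces $\gamma\le1/p$. Since $j$ is not integrable at $s_*$, the exponent $\nu\coloneqq p(\gamma+\frac12)-1$ is nonnegative. By reflection we take $s_*=0$. Locally uniformly in $x>0$,
\[
h_t(x)\coloneqq\frac{Q(tx)-Q(t)}{t\,\omega(t)}\longrightarrow h(x)\coloneqq\frac{1-x^{-\gamma}}\gamma,
\]
with $h(x)=\ln x$ if $\gamma=0$. Putting $u=tx$, we have $v_t/t\to|\sqrt x+\e^{i\phi}|^2$ and
\begin{equation}\label{blowup}
\frac{D_*(t)}{t^{1+p}\omega(t)^p}=\int_0^{y_0/t}\dd x\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,|h_t(v_t/t)-h_t(x)|^p .
\end{equation}

The integrand is uniformly integrable on each range $x\le M$. Indeed, on that range $v_t/t\le M'\coloneqq(1+\sqrt M)^2$. Choose $p'>p$ with $\gamma p'<1$. Because $v_t$ is uniform, the $L^{p'}$ norm of $h_t(v_t/t)-h_t(x)$ on $x\le M$ is at most $2\|h_t\|_{L^{p'}(0,M')}$, and this stays bounded by Potter's bound. For $x\ge36$, Eq.~\eqref{step} and Potter's bound show that the integrand is at most $Kx^{-1-\nu+p\eta}$.

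If $\nu>0$, we take $\eta<\nu/p$ and pass to the limit. With $z=\sqrt x\,\e^{i\phi}$, Eq.~\eqref{blowup} tends to
\begin{equation}\label{P}
P\coloneqq\frac1\pi\int_{\mathbb C}\big|h(|z+1|^2)-h(|z|^2)\big|^p\,\dd^2z .
\end{equation}
The substitution $w=z/(z+1)$ turns the integrand into $|h(|w|^2)|^p|1-w|^{2p\gamma-4}\dd^2w$. The regions $|w|<1$ and $|w|>1$ contribute equally, by the symmetry $z\to-1-z$. The angular average follows from Parseval's identity for the binomial series of $(1-w)^{p\gamma-2}$. Since $D_*$ has index $1-p\gamma$, the coefficient required by Result~\ref{r3} is
\begin{equation}\label{A}
A_p(\gamma)\coloneqq\Gamma(2-p\gamma)P=2\Gamma(2-p\gamma)\int_0^1\Big|\frac{1-r^{-\gamma}}{\gamma}\Big|^p\,{}_2F_1[2-p\gamma,2-p\gamma;1;r]\,\dd r .
\end{equation}

If $\nu=0$, the function $L(t)\coloneqq\int_t^{y_0}y^{p/2}\omega(y)^p\dd y$ diverges and is slowly varying. The range $u\le Mt$ contributes $O(t^{1+p}\omega(t)^p)$, which is $o(t^{p/2}L(t))$ by Karamata's theorem. A range $y_1\le u\le y_0$ contributes $O(t^{p/2})$. For $Mt\le u\le y_1$ we have
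\[
|v_t/u-1|\le3M^{-1/2},\qquad v_t-u=2\sqrt{tu}\,\big[\cos\phi+O(M^{-1/2}+y_1)\big].
\]
The average over $\phi$ of $|Q(v_t)-Q(u)|^p$ is then $m_p(tu)^{p/2}\omega(u)^p$, with a relative error that is uniformly small for large $M$ and small $y_1$. Hence $D_*(t)\sim m_pt^{p/2}L(t)$.

\subsection{Singularity at an interior point}

Let $0<s_*<1$ and $\sigma\coloneqq\sqrt{s_*(1-s_*)}$. We assume that, as $y\to0^+$,
\begin{equation}\label{hypI}
\frac{q(s_*\pm y)}{\omega(y)}\to a_\pm,\qquad\omega\text{ regularly varying with index }\kappa-1,\qquad\kappa>0,
\end{equation}
where $a_\pm$ are finite and not both zero. The nonnegative exponent is now $\nu\coloneqq[p(1-\kappa)-1]/2$. By Karamata's theorem and monotonicity, locally uniformly on $\mathbb R$,
\[
\frac{Q(s_*+x\sqrt t)-Q(s_*)}{\sqrt t\,\omega(\sqrt t)}\longrightarrow g(x)\coloneqq\frac{a_+x_+^\kappa-a_-x_-^\kappa}\kappa,
\]
where $x_\pm=\max(\pm x,0)$. For $u=s_*+x\sqrt t$, the ratio $(v_t-u)/\sqrt t$ is bounded by $1$ and tends to $2\sigma\cos\phi$. The rescaled integrand is therefore bounded for bounded $x$. For $|x|\ge2$ it is at most $K|x|^{-1-2\nu+p\eta}$, by Potter's bound. If $\nu>0$, dominated convergence and the homogeneity of $g$ give
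\begin{equation}\label{B}
D_*(t)\sim m_{1+p\kappa}\,\sigma^{1+p\kappa}B\;t^{\frac{1+p}2}\omega(\sqrt t)^p,\qquad B\coloneqq\int_{\mathbb R}|g(x+1)-g(x)|^p\dd x .
\end{equation}
This function has index $(1+p\kappa)/2$.

If $\nu=0$, let $L(t)\coloneqq\int_{\sqrt t}^{y_0}\omega^p$, which again diverges and is slowly varying. The range $|u-s_*|\le M\sqrt t$ contributes $O(t^{(1+p)/2}\omega(\sqrt t)^p)=o(t^{p/2}L(t))$, and $|u-s_*|\ge y_1$ contributes $O(t^{p/2})$. For $u=s_*\pm y$ with $M\sqrt t\le y\le y_1$, we have $|v_t-u|\le y/M$. The average over $\phi$ is then $m_p\sigma^pt^{p/2}\omega(y)^p[a_\pm^p+o(1)]$, uniformly as $M\to\infty$ and $y_1\to0$. Hence $D_*(t)\sim m_p\sigma^p(a_+^p+a_-^p)t^{p/2}L(t)$.

In all four cases $D_*$ is regularly varying and $D_*(t)/t^{p/2}\to\infty$. A finite sum of regularly varying functions is regularly varying, so Result~\ref{r3} applies.

\begin{result}\label{r4}
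Suppose that each $s_*\in S$ satisfies Eq.~\eqref{hypE} or Eq.~\eqref{hypI}. Then $\varepsilon_N\sim\sum_{s_*\in S}e_N(s_*)$, where
\[
e_N(s_*)=\begin{cases}
A_p(\gamma)\,N^{-1-p}\,\omega(1/N)^p&\text{at an endpoint, }\nu>0,\\[3pt]
C_pN^{-p/2}\int_{1/N}^{y_0}y^{p/2}\omega(y)^p\dd y&\text{at an endpoint, }\nu=0,\\[3pt]
C_{1+p\kappa}\,\sigma^{1+p\kappa}B\,N^{-(1+p)/2}\,\omega(N^{-1/2})^p&\text{in the interior, }\nu>0,\\[3pt]
C_p\,\sigma^p(a_+^p+a_-^p)N^{-p/2}\int_{N^{-1/2}}^{y_0}\omega(y)^p\dd y&\text{in the interior, }\nu=0.
\end{cases}
\]
\end{result}

\subsection{The value of the cut-off}

Ref.~\cite{CDS} also uses the cut-off integral to predict a finite-size correction. We show that this prediction holds when $0<\nu<1$. Let $S=\{0\}$ and $q(y)=a\,y^{-1-\gamma}[1+O(y)]$, with $\gamma<1/p$. By scaling we take $a=1$ in the derivation.

Let $v_t^0\coloneqq|\sqrt u+\sqrt t\,\e^{i\phi}|^2$, and define
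\[
X\coloneqq[Q(v_t)-Q(u)]_+\quad(0<u<1),\qquad X_0\coloneqq[h(v_t^0)-h(u)]_+\quad(u>0).
\]
Write $\E_\phi$ for the average over $\phi$. Exchangeability gives $D(t)=2\int_0^1\E_\phi X^p\,\dd u$. Scaling and the symmetry of Eq.~\eqref{P} give $Pt^{p/2-\nu}=2\int_0^\infty\E_\phi X_0^p\,\dd u$. We compare the two integrals using, for $u\le y_0$,
\[
|v_t-v_t^0|\le3(u+t)\sqrt{tu},\qquad Q(v_t)-Q(u)=[h(v_t)-h(u)]\,[1+O(u+t)].
\]

For $u\le36t$ we have $|v_t-v_t^0|\le Kt^2$. Both $X$ and $X_0$ vanish unless $v_t$ or $v_t^0$ exceeds $u$. In that case $\sqrt u+\sqrt{v_t^0}\ge\sqrt t$ forces $v_t,v_t^0\ge t/6$ for small $t$. Therefore $|X-X_0|\le Kt(t^{-\gamma}+X_0)$. This range contributes $O(t^{1+p/2-\nu})=o(t^{p/2})$ to the difference of the integrals.

For $u\ge36t$ we have $X_0\le K\sqrt t\,u^{-1/2-\gamma}$. If also $u\le y_0$, then $|X-X_0|\le K\sqrt t\,u^{1/2-\gamma}$, so that $t^{-p/2}|X^p-X_0^p|\le Ku^{-\nu}$. This is integrable at $0$, and dominated convergence applies. For $u>y_0$ we use localization for $X$ and dominated convergence for $X_0$. Altogether
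\[
D(t)=Pt^{p/2-\nu}+m_pt^{p/2}\Big[\int_0^1\big(j(u)-u^{-1-\nu}\big)\dd u-\frac1\nu\Big]+o(t^{p/2}).
\]
We insert this in Eq.~\eqref{exact} and use
\begin{equation}\label{beta}
N\int_0^1(1-t)^{N-1}t^\beta\dd t=\frac{\Gamma(1+\beta)\,N!}{\Gamma(N+1+\beta)}=\frac{\Gamma(1+\beta)}{N^\beta}\big[1+O(1/N)\big].
\end{equation}

\begin{result}\label{r5}
Let $S=\{0\}$ and $q(y)=a\,y^{-1-\gamma}[1+O(y)]$, with $\gamma<1/p$ and $0<\nu<1$. Then
\[
N^{p/2}\varepsilon_N=a^pA_p(\gamma)N^\nu+C_p\lim_{y\to0}\Big[\int_y^1j-\frac{a^py^{-\nu}}\nu\Big]+o(1).
\]
Equivalently, $N^{p/2}\varepsilon_N=C_p\int_{c/N}^1j+o(1)$, with
\begin{equation}\label{c}
c=\Big[\frac{C_p}{\nu A_p(\gamma)}\Big]^{1/\nu}.
\end{equation}
\end{result}

The case $S=\{1\}$ follows by reflection. For $\nu\ge1$, Result~\ref{r4} shows that Eq.~\eqref{c} is still the only cut-off that reproduces the leading term.

\subsection{Applications}\label{sec:app}

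We return to the examples of Ref.~\cite{CDS}. Our decimal values are evaluations of closed formulas; the fitted values are quoted from that paper.

\paragraph{Flat distribution} Here $v_t-u$ is uniform on $[-\sqrt t,\sqrt t]$, so $D(t)=t^{p/2}/(p+1)$. Eq.~\eqref{beta} then gives the finite-$N$ formula of Ref.~\cite{Selberg} without Selberg integrals.

\paragraph{Exponential distribution} We have $\omega(y)=1/y$ and $\gamma=0$. Since ${}_2F_1[2,2;1;r]=\sum_{k\ge1}k^2r^{k-1}$, for all real $p>2$
\begin{equation}
\lim_NN\varepsilon_N=A_p(0)=2\,\Gamma(p+1)\,\zeta(p-1).
\end{equation}
For $2<p<4$, Result~\ref{r5} proves the correction $\Gamma(p+1)\Gamma(1-p/2)N^{-p/2}$ to $\varepsilon_N$ predicted in Ref.~\cite{CDS}. That paper expected the cut-off to be $\e^{-1-\gamma_{\rm E}}\approx0.2065$ for all $p$, where $\gamma_{\rm E}$ is Euler's constant. It depends instead, weakly, on $p$: Eq.~\eqref{c} gives $64/\pi^5\approx0.2091$ for $p=3$ and $1/[4\zeta(3)]\approx0.2080$ for $p=4$. The fits gave $0.203(2)$ and $0.2084(4)$.

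\paragraph{Rayleigh and Gaussian distributions} For the Rayleigh law, $\omega(y)=y^{-1}[2\ln(1/y)]^{-1/2}$ at $s_*=1$. The scaling is regular for $p<2$, and
\begin{equation}
N\varepsilon_N\sim\ln\ln N\quad(p=2),\qquad N\varepsilon_N\sim\frac{2\,\Gamma(p+1)\,\zeta(p-1)}{(2\ln N)^{p/2}}\quad(p>2).
\end{equation}
The standard Gaussian has two endpoints with asymptotically the same $\omega$, so both expressions double. For $p=2$ this agrees with Ref.~\cite{BF}.

\paragraph{Pareto distribution} Let $1-\Phi(x)=x^{-\alpha}$ for $x\ge1$, so that $\gamma=1/\alpha$ and $\omega(y)=\gamma y^{-1-\gamma}$. The AOC is infinite for $p\ge\alpha$. For $2\alpha/(\alpha+2)<p<\alpha$ we get $\varepsilon_N\sim\gamma^pA_p(\gamma)N^{p\gamma-1}$.

For $p=2$, Eq.~\eqref{P} can be evaluated by Plancherel's theorem. The planar Fourier transform of $|z|^{-2\gamma}$ is $\pi4^{1-\gamma}\Gamma(1-\gamma)|k|^{2\gamma-2}/\Gamma(\gamma)$. For the Bessel function $J_0$ and $0<\beta<1$, we have $\int_0^\infty k^{-1-2\beta}[1-J_0(k)]\dd k=2^{-1-2\beta}\Gamma(1-\beta)/[\beta\,\Gamma(1+\beta)]$. With $\beta=1-2\gamma$ we obtain
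\begin{equation}\label{Lambda}
\Lambda(\gamma)\coloneqq\gamma^2A_2(\gamma)=\frac{2\,\Gamma(1-\gamma)^2\,\Gamma(2\gamma)}{(1-2\gamma)\,\Gamma(\gamma)^2},\qquad0<\gamma<\tfrac12.
\end{equation}
Result~\ref{r5} then gives, for every $\alpha>2$,
\begin{equation}
N\varepsilon_N=\Lambda(1/\alpha)N^{2/\alpha}-\frac1{\alpha-2}+o(1).
\end{equation}
For $\alpha=3,4,5$ the cut-off is $c\approx0.0643,\ 0.0953,\ 0.1147$. The fitted values, $0.0668(5)$, $0.0939(5)$ and $0.1121(6)$, differ from these by less than $4\%$.

\paragraph{A zero inside the support} Let $\varrho(x)\sim\lambda|x-x_*|^b$, with $b>0$, be the only singularity. Then Eq.~\eqref{hypI} holds with $\kappa=1/(b+1)$, $a_\pm=1$ and $\omega(y)=\kappa(\lambda\kappa)^{-\kappa}y^{\kappa-1}$. For $p>1+1/b$ the AOC scales as $N^{-(1+p\kappa)/2}$. The Fourier transform of $g'(x)=|x|^{\kappa-1}$ is $2\Gamma(\kappa)\cos(\pi\kappa/2)|k|^{-\kappa}$, so for $p=2$ and $b>1$
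\[
B=\frac{4\,\Gamma(\kappa)^2\cos^2(\pi\kappa/2)}{\Gamma(2\kappa+2)\cos\pi\kappa}.
\]
For $\varrho(x)=2\cos^2\pi x$ on $[0,1]$ and $p=2$, where Ref.~\cite{CDS} gives the exponent only, we find
\begin{equation}
\varepsilon_N\sim\frac{6\,\Gamma(4/3)^3}{\sqrt\pi\,\Gamma(8/3)}\Big(\frac3{2\pi^2}\Big)^{2/3}N^{-5/6}.
\end{equation}

\section{From the optimal cost to the tail: a converse}\label{sec:converse}

So far we have assumed regular variation of the law and deduced it for the AOC. For $p=2$ the implication can be reversed. Consider a law on $[0,\infty)$ with finite variance. Let $0<\beta<1$, $\gamma\coloneqq(1-\beta)/2$, and let $\ell$ be slowly varying. We assume one of the following:
\begin{itemize}
\item[(a)] $\beta<1/2$, with no further condition on the law;
\item[(b)] the law has a nonincreasing PDF on $(0,\infty)$.
\end{itemize}
Set $R(y)\coloneqq Q(1-y)$ and $\psi(y)\coloneqq y^{-\gamma}\ell(1/y)^{1/2}$. We shall prove that
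\begin{equation}\label{equiv}
\varepsilon_N\sim N^{-\beta}\ell(N)\qquad\Longleftrightarrow\qquad R(y)\sim\Lambda(\gamma)^{-1/2}\psi(y)\quad(y\to0).
\end{equation}
The idea is to rescale the law around its tail, and to show that the cost profile leaves only one possible limit. Note that $D(t)=\E|R(v_t)-R(u)|^2$ by reflection, and that $t\psi(t)^2=t^\beta\ell(1/t)$.

\paragraph{An a priori bound} Each side of Eq.~\eqref{equiv} implies $R(y)\le K\psi(y)$ for small $y$. For the right side this is clear. If the left side holds, Result~\ref{r3} gives $D(t)\le Kt\psi(t)^2$. For $t\le1/2$ and $u\le t/16$, Eq.~\eqref{vt} gives $v_t\ge t/2$, so that
\[
D(t)\ge\frac t{16}\big[R(t/16)-R(t/2)\big]^2 .
\]
Hence $R(y)-R(8y)\le K\psi(y)$. We sum over $y,8y,64y,\dots$, up to a fixed small value. Potter's bound and $\psi(y)\to\infty$ give the claim.

\paragraph{Scaling limits} The functions $R_t(x)\coloneqq R(tx)/\psi(t)$ are nonincreasing and locally bounded, uniformly in small $t$. By Helly's theorem, every sequence $t\to0$ has a subsequence along which they converge to a nonincreasing function $F$ at its continuity points. Moreover $0\le F(x)\le Kx^{-\gamma}$. Put $f(z)\coloneqq F(|z|^2)$ for $z\in\mathbb C$. We claim that along this subsequence, for every $\lambda>0$,
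\begin{equation}\label{planar}
\frac{D(\lambda^2t)}{t\psi(t)^2}\longrightarrow\frac1\pi\int_{\mathbb C}|f(z+\lambda)-f(z)|^2\,\dd^2z .
\end{equation}

Write $u=tx$ and $v=v_{\lambda^2t}$, so that $v/t\to|\sqrt x+\lambda\e^{i\phi}|^2$. On $x\le M$, the integrand $|R_t(v/t)-R_t(x)|^2$ converges almost everywhere. It is uniformly integrable, by the argument following Eq.~\eqref{blowup} and the a priori bound, because $2\gamma<1$. This range gives the integral over $|z|^2\le M$.

On $x>M\ge36\lambda^2$, both $u$ and $v$ exceed $y\coloneqq Mt/2$, by Eq.~\eqref{step}. We may therefore replace $R$ by $\tilde R\coloneqq\min(R,R(y))$. In case (a), we use $|\tilde R(v)-\tilde R(u)|^2\le|\tilde R(v)^2-\tilde R(u)^2|$ and Eq.~\eqref{L1}. The contribution to $D(\lambda^2t)$ is at most
\[
\lambda\sqrt t\int_0^1s^{-1/2}\tilde R(s)^2\dd s\le K\sqrt{ty}\,\psi(y)^2,
\]
by Karamata's theorem and $2\gamma>1/2$. In case (b), $R$ is convex, so $|R'(s)|\le2R(s/2)/s$. By Eq.~\eqref{holder} the contribution is at most
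\[
Kt\int_y^1sR'(s)^2\dd s\le Kt\,\psi(y)^2 .
\]
After division by $t\psi(t)^2$, the upper limits of these bounds are at most $KM^{1/2-2\gamma}$ and $KM^{-2\gamma}$ respectively, with $K$ independent of $M$. Letting $M\to\infty$ proves Eq.~\eqref{planar}.

Now let $f_0(z)\coloneqq\Lambda(\gamma)^{-1/2}|z|^{-2\gamma}$. By Eqs.~\eqref{P}, \eqref{A} and \eqref{Lambda}, $f=f_0$ solves
\begin{equation}\label{rigid}
\frac1\pi\int_{\mathbb C}|f(z+\xi)-f(z)|^2\,\dd^2z=\frac{|\xi|^{2\beta}}{\Gamma(1+\beta)}\qquad\text{for all }\xi\in\mathbb C.
\end{equation}
If the right side of Eq.~\eqref{equiv} holds, every scaling limit equals $f_0$. Eq.~\eqref{planar} and Result~\ref{r3} then give the left side. Conversely, if the left side holds, the same two statements show that every scaling limit $f$ solves Eq.~\eqref{rigid}. It remains to prove that $f=f_0$.

\paragraph{Uniqueness of the limit} We first show that the Fourier transform $\hat f$ is continuous away from the origin. Put $n=0$ in case (a) and $n=1$ in case (b), where $F$ is convex. There is a positive measure $\mu$ on $(0,\infty)$ such that, almost everywhere,
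\[
f(z)=\int_{r>|z|}(r^2-|z|^2)^n\,\mu(\dd r),\qquad\mu\big((r,\infty)\big)\le Kr^{-2\gamma-2n}.
\]
Indeed, $\mu((r,\infty))$ is the right-continuous version of $F(r^2)$ in case (a), and of $-F'(r^2)$ in case (b). The Fourier transform of $(r^2-|z|^2)^n$ on the disc $|z|<r$ is
\[
2^{n+1}\pi\Big(\frac r{|k|}\Big)^{n+1}J_{n+1}(r|k|).
\]
Its modulus is at most $K\min(r^{2n+2},r^{n+1/2}|k|^{-n-3/2})$. We integrate this bound against $\mu$ over dyadic ranges of $r$. Since $\gamma<1$ and $n+2\gamma>1/2$, the sum converges locally uniformly in $k\ne0$, and is at most $K|k|^{2\gamma-2}$. This function is locally integrable, so Fubini's theorem applies against Schwartz functions. Thus $\hat f$ is a real radial function, continuous for $k\neq0$, with $|\hat f(k)|\le K|k|^{-1-\beta}$.

By Plancherel's theorem, Eq.~\eqref{rigid} for $f$ and $f_0$ gives
\[
\int(1-\cos k\cdot\xi)\,\hat f(k)^2\,\dd^2k=\int(1-\cos k\cdot\xi)\,\hat f_0(k)^2\,\dd^2k\qquad\text{for all }\xi .
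\]
Both $\hat f^2\dd^2k$ and $\hat f_0^2\dd^2k$ are symmetric measures that integrate $\min(1,|k|^2)$. Such measures are determined by these integrals, by the uniqueness of the L\'evy--Khintchine representation \cite[Theorem 8.1]{Sato}. Hence $\hat f^2=\hat f_0^2$. Now $\hat f_0>0$, the function $\hat f$ is real and continuous on the punctured plane, and the punctured plane is connected. So $\hat f=\pm\hat f_0$ with a single sign, and $f\ge0$ gives $f=f_0$.

Every subsequential limit $F$ is therefore the continuous function $\Lambda(\gamma)^{-1/2}x^{-\gamma}$. In particular $R_t(1)\to\Lambda(\gamma)^{-1/2}$, which completes the proof of Eq.~\eqref{equiv}. Recall that $R$ is regularly varying at $0$ with index $-\gamma$ exactly when $1-\Phi$ is regularly varying at infinity with index $-1/\gamma$ \cite[Theorem 1.5.12]{BGT}.

\begin{result}\label{r6}
Let $p=2$, let the law be carried by $[0,\infty)$ with finite variance, and let $0<\beta<1/2$. The AOC is regularly varying with index $-\beta$ if and only if $1-\Phi$ is regularly varying with index $-2/(1-\beta)$. In that case
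\[
\varepsilon_N\sim\Lambda\Big(\frac{1-\beta}2\Big)\frac{Q(1-1/N)^2}{N}.
\]
For laws with a nonincreasing PDF the same holds for all $0<\beta<1$.
\end{result}

The threshold $1/2$ cannot be improved for general laws. Every $\beta\in(1/2,1)$ is attained on a compact support by an interior zero with $\kappa=\beta-1/2$. The value $\beta=1/2$ is attained by a gap, as we show next.

\section{Assignment on supports with gaps}\label{sec:gaps}

Ref.~\cite{CDS} considers two intervals separated by one gap, with a PDF that does not vanish at the edges of the gap. The role of a disconnected support in limit laws at scale $N^{-1/2}$ is studied in Ref.~\cite{HKMS}. Here we assume only that
\begin{equation}\label{gaphyp}
\int_{\mathbb R}|x|^{p-1}\sqrt{\Phi(x)[1-\Phi(x)]}\,\dd x<\infty,
\end{equation}
which holds whenever a moment of order larger than $2p$ is finite.

We divide Eq.~\eqref{layer} by $\sqrt t$. For $s\le s'$, $G_t(s,s')$ is at most both $G_t(s,s)$ and $G_t(s',s')$. We apply Eq.~\eqref{L1} at whichever of $x,y$ has the larger modulus. Since $\int_{|y|\le|x|}|y-x|^{p-2}\dd y=(2|x|)^{p-1}/(p-1)$, Eq.~\eqref{gaphyp} provides an integrable majorant.

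If $s<s'$, then $G_t(s,s')=0$ for small $t$, by Eq.~\eqref{step}. If $s=s'$, we put $u=s-x\sqrt t$ with $0\le x\le1$, and Eq.~\eqref{vt} gives
\[
\frac{G_t(s,s)}{\sqrt t}\longrightarrow\E\big[2\sqrt{s(1-s)}\cos\phi\big]_+=\frac2\pi\sqrt{s(1-s)} .
\]
Only pairs $x<y$ lying in the same gap survive. The integral over such pairs is elementary, and Eqs.~\eqref{exact} and \eqref{beta} contribute a factor $\Gamma(3/2)$.

\begin{result}\label{r7}
Assume Eq.~\eqref{gaphyp}. Let $(a_i,b_i)$ be the bounded components of the complement of the support, and let $s_i$ be the value of $\Phi$ on $(a_i,b_i)$. Then
\[
\lim_{N\to\infty}\sqrt N\,\varepsilon_N=\frac2{\sqrt\pi}\sum_i(b_i-a_i)^p\sqrt{s_i(1-s_i)} .
\]
\end{result}

For one gap this is the formula of Ref.~\cite{CDS}. It now covers infinitely many gaps, atoms and Cantor supports.

\section{Conclusions}\label{sec:concl}

We have written the AOC of the one-dimensional REAP, for any law and any $N$, as a moment of a single positive measure. The finiteness of $N$ acts as an average over displacements of order $N^{-1/2}$ on a sphere. Such a displacement changes the height by an amount of order $N^{-1/2}$ at a generic latitude and of order $N^{-1}$ at a pole. The two cut-off rules of Ref.~\cite{CDS} are thus two aspects of the same regularization.

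The formula implies complete monotonicity in $N$, the best constant in the regular regime, and a criterion for anomalous scaling valid for all laws. It also removes the fitted parameters from the anomalous coefficients. For the quadratic cost on the half-line, a power law slower than $N^{-1/2}$ determines the asymptotic tail of the distribution.

Our converse relies on Plancherel's theorem, and we do not know whether it holds for $p\neq2$. The spherical representation relies on the ordering of the line, so it does not address the regularization in $d>1$ raised in Ref.~\cite{CDS}.

\end{document}
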